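\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Rigidity and mutual singularity of $p$-energy measures\\ on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a volume doubling space with the chain condition, carrying $p$-energies that satisfy the Poincar\'e inequality and the capacity upper bound with $p$-walk dimension $\beta_p$. We show that, unless $\beta_p-p$ is independent of $p$, energy measures are singular with respect to regular measures of every codimension, and the $p$- and $q$-energy measures of functions lying in both domains are mutually singular. On $d_h$-Ahlfors regular spaces of conformal dimension one we obtain a complete dichotomy: either $\beta_p=d_h+p-1$ and all exponents give the \emph{same} class of energy measures, or the $p$- and $q$-energy measures are mutually \emph{singular} for all $p\ne q$. No self-similarity or symmetry is assumed. This dichotomy fails on some spaces of dimension arbitrarily close to one.
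\end{abstract}

\section{Introduction}

The energy of a function on a fractal is usually carried by a set of zero volume. Kusuoka \cite{Kus89} discovered this on the Sierpi\'nski gasket, and Hino \cite{Hin05} extended it to a large class of self-similar sets. Kajino and Murugan \cite{KM20} showed that self-similarity plays no role: sub-Gaussian heat kernel estimates with walk dimension $\beta_2>2$ already force singularity. Yang \cite{Yan25} proved the corresponding theorem for $p$-energies with $\beta_p>p$.

Since $p$-energies are available for all $p\in(1,+\infty)$ on many fractals \cite{CGQ22,Kig23,MS25,AEBS25}, one can also compare energy measures with each other. On $\mathbb{R}^d$ and on the Vicsek set \cite{BC23}, all exponents give the same measure class. In contrast, Kajino and Shimizu \cite[Section 4]{KS25} proved that the $p$- and $q$-energy measures on the Sierpi\'nski gasket are mutually singular for $p\neq q$, and announced an extension to p.c.f.\ self-similar sets with strong symmetry. On the Laakso-type spaces of \cite{AEBS25}, the question reduces to comparing two Bernoulli measures. See \cite[Section 10]{MS25} for related problems. These results rely on exact self-similarity.

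The argument on the gasket uses the strict monotonicity of
$$\gamma_p:=\frac{\beta_p-d_h}{p-1}.$$
Yang \cite{Yan26} recently established this monotonicity on general spaces. He proved two dichotomies: $\beta_p/p$ is either identically $1$ or strictly decreasing, and $\gamma_p$ is either identically $1$ or strictly increasing. This raises the question of whether the singularity of energy measures for distinct exponents is a general phenomenon as well.

We show that it is, on every space of conformal dimension one, and that the restriction on the dimension cannot be relaxed. The proof rests on a rigidity theorem valid in all dimensions: if a single energy measure has a part with regular power-law behavior, then $\beta_p-p$ is constant. The singularity theorems of \cite{KM20,Yan25} for power scale functions and both dichotomies of \cite{Yan26} follow from it.

\section{Statement of main results}

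We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Let $p'=p/(p-1)$.

Let $(X,d)$ be a complete metric space with more than one point, bounded or not, whose balls are relatively compact. Let $m$ be a Radon measure with full support. For $B=B(x,r)$, write $\lambda B=B(x,\lambda r)$ and $u_B=\frac1{m(B)}\int_Bu\dd m$. Radii are finite and at most $2\operatorname{diam}X$. We \emph{always} assume the following two conditions.
\begin{itemize}
\item Volume doubling (VD): $m(2B)\lesssim m(B)$ for all balls $B$.
\item The chain condition (CC): for all $x,y\in X$ and $n\ge1$, there are points $x=x_0,\dots,x_n=y$ with $d(x_{k-1},x_k)\le C_{cc}d(x,y)/n$.
\end{itemize}
We say that $\mathrm V(d_h)$ holds if $m(B(x,r))\asymp r^{d_h}$.

A \emph{$p$-energy} $(\cE,\cF)$ is understood as in \cite[Section 2]{Yan26}: it is closed, Markovian, regular and strongly local, and satisfies Clarkson's inequality and the algebra property. Let $\Gamma$ be its energy measure \cite{Sas26}, and put
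$$\cC=\cF\cap C_c(X),\qquad \Gamma(f;g)=\frac1p\frac{\mathrm d}{\mathrm dt}\Gamma(f+tg)\Big|_{t=0},\qquad \cE(f;g)=\Gamma(f;g)(X).$$
We use the following standard properties; see \cite{Sas26,KS24}.
\begin{enumerate}[label=(E\arabic*)]
\item $\cF$ is a reflexive Banach space with norm $(\|f\|_p^p+\cE(f))^{1/p}$, and $\cC$ is a dense subalgebra.
\item $\Gamma(f)$ is a Radon measure of mass $\cE(f)$, and $\Gamma(\cdot)(E)^{1/p}$ is a seminorm for each Borel set $E$. If $f,g\in\cC$ and $f-g$ is constant on $E$, then $\Gamma(f)(E)=\Gamma(g)(E)$.
\item $\Gamma(f;g)$ is linear in $g$, $\Gamma(f;f)=\Gamma(f)$, and $|\Gamma(f;g)|(E)\le\Gamma(f)(E)^{1/p'}\Gamma(g)(E)^{1/p}$.
\item For $f,g,h\in\cC$ and piecewise $C^1$ functions $\tau$ with $\tau(0)=0$,
$$\Gamma(f;gh)=g\Gamma(f;h)+h\Gamma(f;g),\quad \Gamma(f;\tau(g))=\tau'(g)\Gamma(f;g),\quad \Gamma(\tau(g))=|\tau'(g)|^p\Gamma(g).$$
\end{enumerate}

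Let $\beta_p>0$, and for a ball $B$ of radius $r$ put
$$c_p(B):=\frac{m(B)}{r^{\beta_p}}.$$
The Poincar\'e inequality $\mathrm{PI}(\beta_p)$ states that, for some $A_{PI}\ge1$,
$$\int_B|f-f_B|^p\dd m\lesssim r^{\beta_p}\Gamma(f)(A_{PI}B)\quad\text{for all balls $B$ and all }f\in\cF.$$
The capacity upper bound $\mathrm{cap}(\beta_p)_\le$ states that every ball $B$ has a \emph{cutoff} $\psi\in\cC$, with $0\le\psi\le1$, $\psi=1$ on $B$ and $\psi=0$ outside $2B$, such that $\cE(\psi)\lesssim c_p(B)$.

For a non-empty set $I\subseteq(1,+\infty)$, we say that $\mathrm H(I)$ holds if, for each $p\in I$, we are given a $p$-energy $(\cE^{(p)},\cF^{(p)})$ satisfying $\mathrm{PI}(\beta_p)$ and $\mathrm{cap}(\beta_p)_\le$. The constants may depend on $p$ in any way.

The space $\cF^{(p)}$ is separable, since it is reflexive and embeds into $L^p(X;m)$. Choose $\{f_n\}\subseteq\cC^{(p)}$ dense in its unit ball and let
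$$\nu^{(p)}:=\sum_n2^{-n}\Gamma^{(p)}(f_n).$$
By (E2), a set is $\nu^{(p)}$-null exactly when it is null for all $p$-energy measures. In particular, $\nu^{(p)}\perp\nu^{(q)}$ means that $\Gamma^{(p)}(f)\perp\Gamma^{(q)}(g)$ for all $f\in\cF^{(p)}$ and $g\in\cF^{(q)}$.

Let $\alpha\in\mathbb R$. A Radon measure $\sigma$ is \emph{regular of codimension $\alpha$} if, for $\sigma$-a.e.\ $x$,
\begin{equation}\label{eq_reg}
0<\liminf_{r\downarrow0}\frac{r^\alpha\sigma(B(x,r))}{m(B(x,r))}\le\limsup_{r\downarrow0}\frac{r^\alpha\sigma(B(x,r))}{m(B(x,r))}<+\infty.
\end{equation}
The measure $m$ is regular of codimension $0$. Under $\mathrm V(d_h)$, every $D$-Ahlfors regular measure on a closed subset of $X$ is regular of codimension $d_h-D$.

Our first two results hold without any restriction on the dimension.

\begin{theorem}\label{thm_rigid}
Assume $\mathrm H(I)$. Suppose that, for some $p\in I$, the measure $\nu^{(p)}$ is not singular with respect to some regular measure of codimension $\alpha$. Then $\beta_q=q+\alpha$ for \emph{all} $q\in I$.
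\end{theorem}

\begin{theorem}\label{thm_common}
Assume $\mathrm H(I)$, and suppose that $p\mapsto\beta_p-p$ is not constant on $I$. Then, for all distinct $p,q\in I$,
$$\Gamma^{(p)}(f)\perp\Gamma^{(q)}(g)\quad\text{for all }f,g\in\cF^{(p)}\cap\cF^{(q)}.$$
In particular, $\nu^{(p)}\perp\nu^{(q)}$ whenever $\cF^{(p)}\cap\cF^{(q)}$ is dense in both spaces.
\end{theorem}

\begin{remark}
With $I=\{p\}$ and the measure $m$, Theorem \ref{thm_rigid} says that $\beta_p>p$ implies $\nu^{(p)}\perp m$, as in \cite{KM20,Yan25}. The two exceptional cases of \cite{Yan26} are the codimensions $\alpha=0$ and $\alpha=d_h-1$; see Proposition \ref{prop_Yang}.
\end{remark}

Our third result concerns arbitrary functions in the two domains.

\begin{theorem}\label{thm_dich}
Assume $\mathrm V(d_h)$ and $\mathrm H(I)$, where $I$ is an open interval with $\inf I=1$. Assume that $\beta_p>d_h$ for all $p\in I$. Then exactly one of the following holds:
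\begin{enumerate}[label=(\alph*)]
\item $\beta_p=d_h+p-1$ for all $p\in I$, and the measures $\nu^{(p)}$, $p\in I$, are mutually absolutely continuous;
\item $p\mapsto\gamma_p$ is strictly increasing, and $\nu^{(p)}\perp\nu^{(q)}$ for \emph{all} distinct $p,q\in I$.
\end{enumerate}
\end{theorem}

\begin{remark}
The assumption that $\beta_p>d_h$ for all $p$ close to $1$ is the analytic form of the condition that the Ahlfors regular conformal dimension equals one; see \cite{CP13,Kig23}. We use only the analytic form.
\end{remark}

\begin{corollary}
On every nested fractal with $\beta_2\ne d_h+1$ in its geodesic metric, and on the golden ratio Sierpi\'nski gasket, the $p$- and $q$-energy measures are mutually singular for all distinct $p,q\in(1,+\infty)$.
\end{corollary}

\begin{proof}
Equip a nested fractal with its geodesic metric \cite{FHK94}, the uniform self-similar measure, and the $p$-energies with equal weights \cite{CGQ22,Kig23}. Then $\mathrm V(d_h)$ and $\mathrm H((1,+\infty))$ hold with $\beta_p>d_h$; see \cite[Remark 2.6]{Yan25}. For the golden ratio gasket, the same facts and $\beta_2<d_h+1$ are recorded in \cite[Section 1 and Corollary 2.7]{Yan26}. Alternative (a) is excluded in both cases.
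\end{proof}

Our last result shows that there is no such dichotomy beyond conformal dimension one, and that Theorem \ref{thm_common} does not extend to arbitrary $f\in\cF^{(p)}$ and $g\in\cF^{(q)}$.

\begin{theorem}\label{thm_ex}
For every $\varepsilon>0$, there is a compact space satisfying $\mathrm V(d_h)$ with $d_h<1+\varepsilon$ and $\mathrm H((1,+\infty))$, such that
\begin{enumerate}[label=(\arabic*)]
\item $\beta_4-4>\beta_2-2$;
\item $\nu^{(2)}$ and $\nu^{(4)}$ are mutually absolutely continuous;
\item $\nu^{(p)}\perp\nu^{(2)}$ for some $p\in(2,4)$.
\end{enumerate}
\end{theorem}

Thus mutual singularity for all pairs on a space such as the Sierpi\'nski carpet cannot follow from these general hypotheses alone. We do not prove it for that space.

Section \ref{sec_pre} contains the preliminaries. Theorems \ref{thm_rigid}, \ref{thm_common}, \ref{thm_dich} and \ref{thm_ex} are proved in Sections \ref{sec_rigid}, \ref{sec_common}, \ref{sec_dich} and \ref{sec_ex}, respectively.

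\section{Preliminaries}\label{sec_pre}

We assume $\mathrm H(I)$ and omit the superscript $(p)$ when only one exponent is involved. All balls below are small. Define
$$\omega(u,B):=\frac1{m(50B)}\int_{50B}|u-u_{50B}|\dd m.$$
We fix a constant $A\ge100$, large enough for the finitely many exponents under consideration. The Poincar\'e inequality gives
\begin{equation}\label{eq_PI}
c_p(B)\,\omega(f,B)^p\lesssim\Gamma(f)(AB).
\end{equation}
Approximating a weight $a$ by simple functions in (E3), we get
\begin{equation}\label{eq_Holder}
\int_E|a|\dd|\Gamma(f;g)|\le\Gamma(f)(E)^{1/p'}\|a\|_{L^p(E;\Gamma(g))}.
\end{equation}
Applying this to $\Gamma(gh)=g\Gamma(gh;h)+h\Gamma(gh;g)$, we get
\begin{equation}\label{eq_prod}
\Gamma(gh)(E)^{1/p}\le\|g\|_{L^p(E;\Gamma(h))}+\|h\|_{L^p(E;\Gamma(g))}\quad\text{for }g,h\in\cC.
\end{equation}

\begin{lemma}\label{lem_cut}
For every $f\in\cC$ and every ball $B$, there is $\psi\in\cC$ with $0\le\psi\le1$, $\psi=1$ on $B$ and $\operatorname{supp}\psi\subseteq9B$, such that
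$$\cE(\psi)\lesssim c_p(B),\qquad\int|f-f_B|^p\dd\Gamma(\psi)\lesssim\Gamma(f)(AB).$$
\end{lemma}

\begin{proof}
By Eriksson-Bique's theorem \cite{Eri26}, VD, $\mathrm{PI}(\beta_p)$ and $\mathrm{cap}(\beta_p)_\le$ imply the cutoff Sobolev inequality. That is, if $r$ is the radius of $B$, there is $\psi_0\in\cF$ with $0\le\psi_0\le1$, $\psi_0=1$ on $2B$ and $\psi_0=0$ outside $4B$, such that
$$\int|u|^p\dd\Gamma(\psi_0)\lesssim\Gamma(u)(A_1B)+r^{-\beta_p}\int_{A_1B}|u|^p\dd m\quad\text{for all }u\in\cC,$$
where $A_1\ge9$ is a constant. Take $u$ equal to $1$ on $A_1B$, and then $u$ equal to $f-f_B$ on $A_1B$. By the Poincar\'e inequality, $\psi_0$ satisfies both estimates.

To obtain a continuous function, let $\zeta_1,\zeta_2$ be cutoffs of $B$ and $4B$, so that $\zeta_1\le\psi_0\le\zeta_2$. If $u_n\in\cC$ converge to $\psi_0$ in $\cF$, then $(u_n\vee\zeta_1)\wedge\zeta_2$ is bounded in $\cF$ and converges to $\psi_0$ in $L^p$, hence weakly in $\cF$. Suitable convex combinations converge strongly, and one of them satisfies both estimates with doubled constants. (If $\Gamma(f)(AB)=0$, then $f$ is constant on $9B$ and the second estimate is trivial.)
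\end{proof}

A \emph{$\rho$-cover} is a family $\{B_i\}$ of balls of radius $\rho$ centered at a maximal $\rho$-separated set. By VD, any fixed dilates of these balls have bounded overlap. A \emph{partition of unity} for it consists of continuous functions $\theta_i\ge0$ with $\sum_i\theta_i=1$ and $\operatorname{supp}\theta_i\subseteq9B_i$. It is \emph{$p$-admissible} if $\theta_i\in\cC^{(p)}$ and $\cE^{(p)}(\theta_i)\lesssim c_p(B_i)$. If $\psi_i$ is a cutoff of $B_i$, then
\begin{equation}\label{eq_part}
\theta_i=\psi_i\prod_{j<i}(1-\psi_j)
\end{equation}
is $p$-admissible by (\ref{eq_prod}). Starting from Lipschitz functions $\psi_i$ instead, we get a partition of unity with Lipschitz constants $\lesssim1/\rho$.

For $u\in C_c(X)$, put $u_\theta=\sum_iu_{B_i}\theta_i$. For any partition of unity,
\begin{equation}\label{eq_conv1}
|u_\theta-u_{B_i}|\lesssim\omega(u,B_i)\quad\text{on }40B_i.
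\end{equation}
If the partition is $p$-admissible, then writing $u_\theta=u_{B_i}+\sum_j(u_{B_j}-u_{B_i})\theta_j$ gives
\begin{equation}\label{eq_conv2}
\Gamma^{(p)}(u_\theta)(B_i)\lesssim c_p(B_i)\,\omega(u,B_i)^p.
\end{equation}
Choose a $\rho$-cover for each $\rho$, and for a closed set $F$ let
$$S^{(p)}_\rho(u,F):=\sum_{i:B_i\cap F\ne\emptyset}c_p(B_i)\,\omega(u,B_i)^p.$$
The next lemma is a discrete version of the Besov characterization in \cite{Shi24}.

\begin{lemma}\label{lem_Besov}
A function $u\in C_c(X)$ belongs to $\cF^{(p)}$ if and only if $\limsup_{\rho\downarrow0}S^{(p)}_\rho(u,X)<+\infty$. In that case, $u_\theta\to u$ weakly in $\cF^{(p)}$ as $\rho\downarrow0$ for $p$-admissible partitions, and
$$\Gamma^{(p)}(u)(F)\lesssim\liminf_{\rho\downarrow0}S^{(p)}_\rho(u,F)\le\limsup_{\rho\downarrow0}S^{(p)}_\rho(u,F)\lesssim\Gamma^{(p)}(u)(F).$$
\end{lemma}

\begin{proof}
For $u\in\cF$, the last inequality follows from (\ref{eq_PI}) and bounded overlap. Conversely, if $S_\rho(u,X)$ is bounded, then $u_\theta$ is bounded in $\cF$ by (\ref{eq_conv2}), and $u_\theta\to u$ in $L^p$. By reflexivity, $u\in\cF$ and the convergence is weak in $\cF$. The continuous seminorm $\Gamma(\cdot)(F)^{1/p}$ is weakly lower semicontinuous, which gives the first inequality.
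\end{proof}

Energy measures need not be doubling. We call a ball $B$ \emph{$(\lambda,K)$-doubling} for a measure $\mu$ if $0<\mu(\lambda B)\le K\mu(B)$.

\begin{lemma}\label{lem_diff}
Let $\mu,\nu$ be Radon measures, and let $a$ be the density of the absolutely continuous part of $\nu$ with respect to $\mu$.
\begin{enumerate}[label=(\arabic*)]
\item For each $\lambda>1$ there is $K_\lambda$ such that, for $\mu$-a.e.\ $x$, infinitely many of the balls $B(x,\lambda^{-n})$ are $(\lambda,K_\lambda)$-doubling for $\mu$.
\item For $\mu$-a.e.\ $x$, we have $|\nu-a(x)\mu|(B(x,r))=o(\mu(B(x,5r)))$ as $r\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By VD there is $N$ such that each bounded set is covered by $O(r^{1-N})$ balls of radius $r/2$. Its points with $\mu(B(x,r))<r^N$ therefore form a set of measure $O(r)$. By the Borel--Cantelli lemma, for $\mu$-a.e.\ $x$ we have $\mu(B(x,\lambda^{-n}))\ge\lambda^{-nN}$ for all large $n$. Take $K_\lambda>\lambda^N$.

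(2) By the $5B$-covering lemma, the maximal function $\sup_{r\le1}\nu(B(x,r))/\mu(B(x,5r))$ satisfies the weak $(1,1)$ inequality with respect to $\mu$. The usual proof of the Lebesgue differentiation theorem now applies.
\end{proof}

Every function of finite energy is asymptotically harmonic at almost every point of its own energy measure. The idea is due to Cheeger \cite[Section 3]{Che99}; a related blow-up argument for fractal energies appears in \cite{AEB26}.

\begin{lemma}\label{lem_harm}
Let $f\in\cF$, $\mu=\Gamma(f)$, and
$$\Delta(B):=\sup\{\cE(f;\psi):\psi\in\cC,\ \operatorname{supp}\psi\subseteq B,\ \cE(\psi)\le1\}.$$
Then $\Delta(B(x,r))^{p'}=o(\mu(B(x,5r)))$ as $r\downarrow0$, for $\mu$-a.e.\ $x$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Let $Z$ be the set of centers of arbitrarily small balls $B$ with $\Delta(B)^{p'}>\varepsilon\mu(5B)$. Given $\rho>0$, choose disjoint such balls $B_j$ of radii less than $\rho$ with $Z\subseteq\bigcup_j5B_j$. By homogeneity, there are $\psi_j\in\cC$ supported in $B_j$ with
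$$\cE(\psi_j)\le\Delta(B_j)^{p'},\qquad\cE(f;\psi_j)\ge\tfrac12\Delta(B_j)^{p'}.$$
By (E3), $\Delta(B_j)^{p'}\le\mu(B_j)$. A sufficiently long finite sum $\Psi_\rho=\sum_j\psi_j$ thus satisfies
$$\cE(\Psi_\rho)\le\mu(X),\qquad\cE(f;\Psi_\rho)\ge\tfrac14\varepsilon\mu^*(Z),$$
where $\mu^*$ is outer measure.

By CC, $4B_j\setminus B_j$ contains a ball of the same radius as $B_j$. The Poincar\'e inequality on $4B_j$ therefore gives $\|\psi_j\|_p^p\lesssim\rho^{\beta_p}\cE(\psi_j)$. Hence $\Psi_\rho\to0$ in $L^p$, and so weakly in $\cF$. Since $\cE(f;\cdot)$ is a bounded linear functional, $\mu^*(Z)=0$.
\end{proof}

\section{Proof of Theorem \ref{thm_rigid}}\label{sec_rigid}

The main tool of the paper is the following proposition. In its second part, $\mu(D)^{1/p'}c_p(D)^{1/p}$ should be read as a bound for the current of $f$ through a ball $D$. The inequality says that these currents are large enough to cross the transition regions of \emph{any} partition of unity, whether or not it has finite $p$-energy. This is what allows us to compare different exponents.

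\begin{proposition}\label{prop_flux}
Let $p\in I$ and $K\ge1$. There are $\delta\in(0,1)$ and $C>0$ with the following property. Let $f\in\cC^{(p)}$ and $\mu=\Gamma^{(p)}(f)$. For $\mu$-a.e.\ $x$, every $\eta\in(0,\delta]$, and every sufficiently small ball $B=B(x,r)$ that is $(A,K)$-doubling for $\mu$:
\begin{enumerate}[label=(\arabic*)]
\item $\mu(B)\le Cc_p(B)\,\omega(f,B)^p$.
\item For every partition of unity $\{\theta_i\}$ for a $\delta r$-cover, and every $\eta r$-cover $\{D_k\}$,
\begin{equation}\label{eq_flux}
1\le C\sum_{k:D_k\cap4B\ne\emptyset}\left(\frac{\mu(D_k)}{\mu(B)}\right)^{1/p'}\left(\frac{c_p(D_k)}{c_p(B)}\right)^{1/p}\omega_k,\qquad\omega_k:=\sum_i\omega(\theta_i,D_k).
\end{equation}
\end{enumerate}
\end{proposition}

Once $\delta$ is fixed, only boundedly many $\theta_i$ contribute to (\ref{eq_flux}). For a Lipschitz partition of unity we have $\omega_k\lesssim\eta$. For a $q$-admissible one, (\ref{eq_PI}) and bounded overlap give
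\begin{equation}\label{eq_omega}
\sum_{k:D_k\cap4B\ne\emptyset}c_q(D_k)\,\omega_k^q\lesssim c_q(B).
\end{equation}
These constants do not depend on $\eta$ or $r$.

\begin{proof}[Proof of Theorem \ref{thm_rigid} using Proposition \ref{prop_flux}]
For a ball $B$ of radius $r$, put $h(B)=r^{-\alpha}m(B)$. Fix $q\in I$ and let
$$\kappa_q=\frac{\beta_q-\alpha}{q},\qquad\kappa=\kappa_p,$$
so that $c_q(B)=h(B)r^{-q\kappa_q}$. We will show that $\kappa=\kappa_q=1$.

There are $f\in\cC^{(p)}$ and a regular measure $\sigma$ of codimension $\alpha$ such that $\mu=\Gamma^{(p)}(f)$ is not singular with respect to $\sigma$. By Lemma \ref{lem_diff}(2), $\mu$ satisfies (\ref{eq_reg}) at $\sigma$-a.e.\ point where its density with respect to $\sigma$ is positive. Hence there are $r_0>0$ and a Borel set $W$ with $\mu(W)>0$ such that
\begin{equation}\label{eq_W}
\mu(B(y,r))\asymp h(B(y,r))\quad\text{uniformly for }y\in W,\ r\le r_0.
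\end{equation}
In particular, all small balls centered in $W$ are $(A,K)$-doubling for a fixed $K$. Choose $x\in W$ at which Proposition \ref{prop_flux} holds and, by Lemma \ref{lem_diff}(2),
\begin{equation}\label{eq_dens}
\mu(B(x,r)\setminus W)=o(h(B(x,r))).
\end{equation}
Write $B=B(x,r)$. Proposition \ref{prop_flux}(1) gives $\omega(f,B)\gtrsim r^\kappa$.

Fix a small $\eta$. Below, implicit constants are independent of $\eta$ and $r$, and $o(\cdot)$ refers to $r\downarrow0$ with $\eta$ fixed. Let $\lambda=A+100C_{cc}$, and consider the balls $D_k$ of an $\eta r$-cover that meet $\lambda B$. Their number is bounded in terms of $\eta$. Put $w_k=h(D_k)/h(B)$, so that
\begin{equation}\label{eq_cw}
c_q(D_k)=c_q(B)\,w_k\,\eta^{-q\kappa_q}.
\end{equation}

Call $k$ \emph{good} if $AD_k$ meets $W$. For good $k$, (\ref{eq_W}) gives $\mu(AD_k)\lesssim h(D_k)\lesssim\mu(3AD_k)$. Therefore
\begin{equation}\label{eq_good}
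\sum_{k\text{ good}}w_k\lesssim1,\qquad\omega(f,D_k)\lesssim(\eta r)^\kappa\quad\text{for good }k.
\end{equation}
For the other $k$, (\ref{eq_dens}) and (\ref{eq_PI}) give
\begin{equation}\label{eq_bad}
\mu(AD_k)=o(\mu(B)),\qquad\omega(f,D_k)=o(r^\kappa).
\end{equation}

\emph{Lower bounds for $\kappa$.} In (\ref{eq_flux}), the coefficient of $\omega_k$ is $\lesssim w_k\eta^{-\kappa}$ for good $k$ and $o(1)$ otherwise. Since $\omega_k\le2$, for small $r$ we obtain
$$\eta^\kappa\lesssim\sum_{k\text{ good},\ D_k\cap4B\ne\emptyset}w_k\,\omega_k.$$
For a Lipschitz partition of unity, the right side is $\lesssim\eta$. For a $q$-admissible one, it is $\lesssim\eta^{\kappa_q}$ by H\"older's inequality, (\ref{eq_omega}), (\ref{eq_cw}) and (\ref{eq_good}). Since $\eta$ is arbitrarily small, $\kappa\ge1$ and $\kappa\ge\kappa_q$.

\emph{Upper bounds for $\kappa$.} Let $\{\varphi_k\}$ be a $q$-admissible partition of unity for the $\eta r$-cover, and let $v=f_\varphi$. By (\ref{eq_conv1}), H\"older's inequality and (\ref{eq_PI}),
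$$\frac1{m(50B)}\int_{50B}|f-v|\dd m\lesssim\left(\sum_k\frac{m(D_k)}{m(B)}\,\omega(f,D_k)^p\right)^{1/p}\lesssim\eta^{\beta_p/p}r^\kappa.$$
Thus $\omega(v,B)\gtrsim r^\kappa$ if $\eta$ is small. By (\ref{eq_PI}) and (\ref{eq_conv2}) for the exponent $q$, and by (\ref{eq_cw})--(\ref{eq_bad}),
$$c_q(B)r^{q\kappa}\lesssim\sum_kc_q(D_k)\,\omega(f,D_k)^q\lesssim c_q(B)r^{q\kappa}\left(\eta^{q(\kappa-\kappa_q)}+o(1)\right).$$
Letting $r\downarrow0$ and then $\eta\downarrow0$ gives $\kappa\le\kappa_q$.

Finally we use CC, as in \cite{KM20}. Any two points of $50B$ are joined inside $\lambda B$ by a chain of $O(1/\eta)$ steps of length at most $\eta r$. By (\ref{eq_conv1}), each step changes $v$ by $\lesssim\max_k\omega(f,D_k)$. Hence
$$r^\kappa\lesssim\omega(v,B)\lesssim r^\kappa\left(\eta^{\kappa-1}+o(1)\right),$$
and $\kappa\le1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_flux}]
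Let $x$ satisfy Lemma \ref{lem_harm}, let $\delta\le1/(A+11)$, and let $\{B_i\}$ be the $\delta r$-cover. Write $j\sim i$ if $9B_j$ meets $B_i$. Let $\psi_i$ be given by Lemma \ref{lem_cut} for $f$ and $B_i$, and let $\{\phi_i\}$ be the partition of unity formed from these functions as in (\ref{eq_part}). Put
$$\chi=\sum_i\ell(z_i)\phi_i,\qquad\ell(z)=\left(3-\frac{d(x,z)}r\right)_+\wedge1,$$
where $z_i$ is the center of $B_i$. Then $0\le\chi\le1$, $\chi=1$ on $B$, and $\operatorname{supp}\chi\subseteq4B$. Since $|\ell(z_j)-\ell(z_i)|\le10\delta$ for $j\sim i$, (E2) and (\ref{eq_prod}) give the inequality of measures
\begin{equation}\label{eq_chi}
\Gamma(\chi)\lesssim\delta^p\sum_{j\sim i}\Gamma(\psi_j)\quad\text{on }B_i.
\end{equation}

Let $u=f_\theta$, where $\{\theta_i\}$ is the given partition of unity. This function need not lie in $\cF$, so we replace it by $g=u_\varphi\in\cC$, where $\{\varphi_k\}$ is $p$-admissible for $\{D_k\}$. On $B_i$, the values of $g$ are averages of values of $u$ on $11B_i$. By (\ref{eq_conv1}),
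$$|f-g|\lesssim|f-f_{B_j}|+\omega(f,B_i)\quad\text{on }B_i,\text{ for }j\sim i.$$
Combining this with (\ref{eq_chi}), Lemma \ref{lem_cut} and (\ref{eq_PI}), and summing over the $B_i$ that meet $4B$, we get
\begin{equation}\label{eq_small}
\int|f-g|^p\dd\Gamma(\chi)\lesssim\delta^p\mu(5B)\le\delta^pK\mu(B),
\end{equation}
with a constant independent of $\delta$ and $\eta$. By (\ref{eq_Holder}), we can now fix $\delta$ so small that
\begin{equation}\label{eq_err1}
\left|\int(f-g)\dd\Gamma(f;\chi)\right|\le\tfrac14\mu(B).
\end{equation}
From now on, constants may depend on $\delta$ and $K$.

Suppose $D_k$ meets $4B$. On $50D_k$ we have $u-f_{50B}=\sum_i(f_{B_i}-f_{50B})\theta_i$, where only balls $B_i\subseteq5B$ contribute. Hence $\omega(u,D_k)\lesssim\omega(f,B)\,\omega_k$, and (\ref{eq_conv2}) gives
\begin{equation}\label{eq_g}
\Gamma(g)(D_k)\lesssim c_p(D_k)\,\omega(f,B)^p\,\omega_k^p.
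\end{equation}
Since $\omega_k\le2$, this and (\ref{eq_PI}) imply $\Gamma(g)(4B)\lesssim\eta^{-\beta_p}\mu(B)$. By (\ref{eq_prod}) and (\ref{eq_small}), also $\cE(\chi(f-g))\lesssim\eta^{-\beta_p}\mu(B)$. As $\eta$ is fixed, Lemma \ref{lem_harm} applied to $4B$ shows that, for small $r$,
\begin{equation}\label{eq_err2}
|\cE(f;\chi(f-g))|\le\tfrac14\mu(B).
\end{equation}
By the Leibniz rule, (\ref{eq_err1}) and (\ref{eq_err2}),
$$\int\chi\dd\Gamma(f;g)=\int\chi\dd\mu-\cE(f;\chi(f-g))+\int(f-g)\dd\Gamma(f;\chi)\ge\tfrac12\mu(B).$$
Estimating the left side by (E3) and (\ref{eq_g}), we arrive at
$$\mu(B)\lesssim\omega(f,B)\sum_{k:D_k\cap4B\ne\emptyset}\mu(D_k)^{1/p'}c_p(D_k)^{1/p}\,\omega_k.$$
Since $\omega(f,B)^p\lesssim\mu(B)/c_p(B)$, this proves (2). For $\eta=\delta$ the sum is $\lesssim\mu(B)^{1/p'}c_p(B)^{1/p}$, which proves (1).
\end{proof}

\section{Proof of Theorem \ref{thm_common}}\label{sec_common}

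We first remove the continuity assumption from Proposition \ref{prop_flux}(1).

\begin{lemma}\label{lem_osc}
Let $f\in\cF^{(p)}$, $\mu=\Gamma^{(p)}(f)$ and $K\ge1$. For $\mu$-a.e.\ $x$, all sufficiently small $(5A,K)$-doubling balls $B$ centered at $x$ satisfy $\mu(B)\asymp c_p(B)\,\omega(f,B)^p$.
\end{lemma}

\begin{proof}
One inequality is (\ref{eq_PI}). For the other, choose $f_n\in\cC$ with $\sum_n\cE(f-f_n)<+\infty$. Let $\mu_n=\Gamma(f_n)$, and let $e_n$ be the density of the absolutely continuous part of $\Gamma(f-f_n)$ with respect to $\mu$. Then $e_n\to0$ $\mu$-a.e. Fix $\varepsilon>0$ with $2\varepsilon K\le2^{-p}$. It suffices to treat the points of $\{e_n<\varepsilon\}$ for each $n$.

On this set, $\mu\ll\mu_n$. Indeed, discard a $\mu$-null set carrying the singular part of $\Gamma(f-f_n)$. Any remaining subset $Z$ with $\mu_n(Z)=0$ satisfies $\mu(Z)\le\Gamma(f-f_n)(Z)\le\varepsilon\mu(Z)$.

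By Lemma \ref{lem_diff}(2), small $(5A,K)$-doubling balls centered at almost any point of the set satisfy $\Gamma(f-f_n)(AB)\le2\varepsilon K\mu(B)$. By (E2), they satisfy $\mu_n(B)\ge2^{-p}\mu(B)$ and are $(A,4^pK)$-doubling for $\mu_n$. Proposition \ref{prop_flux}(1) for $f_n$ and (\ref{eq_PI}) for $f-f_n$ give
$$\omega(f,B)\ge\omega(f_n,B)-\omega(f-f_n,B)\ge\left(c-C\varepsilon^{1/p}\right)\left(\frac{\mu(B)}{c_p(B)}\right)^{1/p},$$
with $c,C>0$ independent of $\varepsilon$ and $n$. Take $\varepsilon$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_common}]
First let $g=f$, and suppose that $\mu=\Gamma^{(p)}(f)$ and $\nu=\Gamma^{(q)}(f)$ are not mutually singular. With $a$ as in Lemma \ref{lem_diff}, the set $W=\{a>0\}$ has positive $\mu$-measure, and $\mu\ll\nu$ on $W$. Put
$$\alpha=\frac{q\beta_p-p\beta_q}{q-p},\qquad h(B(x,r))=r^{-\alpha}m(B(x,r)),\qquad\lambda=25A.$$
Choose $K\ge K_\lambda$ such that $K^{-1}\le h(\lambda B)/h(B)\le K$ for all $B$.

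Fix a $\mu$-typical $x\in W$. By Lemma \ref{lem_diff}(2), a small ball $B=B(x,r)$ that is $(\lambda,K)$-doubling for $\mu$ is $(5A,2K)$-doubling for $\nu$, and $\nu(B)\asymp\mu(B)$. Here constants may depend on $x$. Lemma \ref{lem_osc} for both exponents gives
$$c_p(B)\,\omega(f,B)^p\asymp\mu(B)\asymp c_q(B)\,\omega(f,B)^q.$$
Eliminating $\omega(f,B)$, we obtain $\mu(B)\asymp h(B)$ for all such balls.

Let $B_n=B(x,\lambda^{-n})$ and $\Theta_n=\mu(B_n)/h(B_n)$, with $n$ large. If $B_n$ is $(\lambda,K)$-doubling, then $\Theta_{n-1}\asymp\Theta_n\asymp1$. If it is not, then $\Theta_n\le\Theta_{n-1}$ by the choice of $K$. The first case occurs infinitely often. Between consecutive occurrences $n_1<n_2$, the sequence decreases from $\Theta_{n_1}\asymp1$ to $\Theta_{n_2-1}\asymp1$. Hence $\Theta_n\asymp1$ for all large $n$.

By Lemma \ref{lem_diff}(2), $\mu|_W$ is therefore regular of codimension $\alpha$. Theorem \ref{thm_rigid} shows that $\beta_t-t$ is constant on $I$, a contradiction.

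For general $f,g$, let $\sigma=\Gamma^{(p)}(f)\wedge\Gamma^{(q)}(g)$. By the case just proved, $\sigma$ is carried by a set $Z$ with $\Gamma^{(q)}(f)(Z)=\Gamma^{(p)}(g)(Z)=0$. On $Z$ we have $\Gamma^{(p)}(f+g)=\Gamma^{(p)}(f)\ge\sigma$ and $\Gamma^{(q)}(f+g)=\Gamma^{(q)}(g)\ge\sigma$. Applying the same case to $f+g$ gives $\sigma=0$. The last assertion follows from (E2) by approximation.
\end{proof}

\section{Proof of Theorem \ref{thm_dich}}\label{sec_dich}

Under $\mathrm V(d_h)$ and $\beta_p>d_h$, summing the Poincar\'e inequality over concentric balls gives the Morrey inequality: every $f\in\cF^{(p)}$ is continuous, and
\begin{equation}\label{eq_Morrey}
c_p(B)\left(\operatorname{osc}_Bf\right)^p\lesssim\Gamma^{(p)}(f)(AB).
\end{equation}
The next lemma is contained in \cite[Lemma 3.6]{Yan26}; see also \cite{KS24}. We recall the proof, since our space may be bounded.

\begin{lemma}\label{lem_pot}
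Assume $\mathrm V(d_h)$ and $\beta_p>d_h$. Every ball $B$ of radius $r$ has a cutoff $u$ with $\cE^{(p)}(u)\lesssim c_p(B)$ and $|u(y)-u(z)|\lesssim(d(y,z)/r)^{\gamma_p}$ for all $y,z$.
\end{lemma}

\begin{proof}
Let $u$ be the cutoff of least energy. Suppose that $a=u(y)<b=u(z)$ and $d(y,z)\le r$. Put $v=(u-a)_+\wedge(b-a)$. The function $v-(b-a)u$ vanishes on $B$ and outside $2B$. Minimality and (E4) give $\cE(v)=\cE(u;v)=(b-a)\cE(u)$. By (\ref{eq_Morrey}) for $v$, we get $(b-a)^{p-1}\lesssim(d(y,z)/r)^{\beta_p-d_h}$.
\end{proof}

We can now recover the strict monotonicity statements of \cite[Theorems 2.1 and 2.5]{Yan26}. The test functions are those used there; Theorems \ref{thm_rigid} and \ref{thm_common} handle the cases of equality.

\begin{proposition}\label{prop_Yang}
Assume $\mathrm H(I)$.
\begin{enumerate}[label=(\arabic*)]
\item Either $\beta_p=p$ on $I$, or $\beta_p/p$ is strictly decreasing on $I$.
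\item Under $\mathrm V(d_h)$, either $\gamma_p=1$ on $I$, or $\gamma_p$ is strictly increasing on $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p<q$ be in $I$. We use Lemma \ref{lem_Besov} repeatedly, together with the fact that non-constant functions have positive energy.

(1) Suppose $\beta_p/p\le\beta_q/q$, and take a non-constant $u\in\cC^{(q)}$. By H\"older's inequality, for $\rho\le1$,
$$S^{(p)}_\rho(u,F)\le S^{(q)}_\rho(u,X)^{p/q}\Big(\sum_{B_i\cap F\ne\emptyset}m(B_i)\Big)^{1-p/q}.$$
Hence $u\in\cF^{(p)}$ and $0\ne\Gamma^{(p)}(u)\ll m$. Apply Theorem \ref{thm_rigid} with $\alpha=0$.

(2) We have $\beta_p<\beta_q$, since otherwise $S^{(q)}_\rho(u,X)\to0$ for every $u\in\cC^{(p)}$, by uniform continuity. If $\beta_p\le d_h$, this already gives $\gamma_p<\gamma_q$.

Suppose then that $\beta_p>d_h$ and $\gamma_p\ge\gamma_q$. A non-constant cutoff $u$ from Lemma \ref{lem_pot} satisfies
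$$S^{(q)}_\rho(u,F)\lesssim\rho^{(q-1)(\gamma_p-\gamma_q)}S^{(p)}_\rho(u,F).$$
Hence $u\in\cF^{(q)}$, $\gamma_p=\gamma_q$, and $0\ne\Gamma^{(q)}(u)\ll\Gamma^{(p)}(u)$. By Theorem \ref{thm_common}, $\beta_t=t+\alpha$ on $I$ for some $\alpha$. Then $\gamma_t=1+\frac{\alpha+1-d_h}{t-1}$, and $\gamma_p=\gamma_q$ forces $\gamma_t=1$ on $I$.
\end{proof}

To prove singularity, we compare the largest masses that the two energy measures give to small balls. On the gasket, this role is played by the exact decay rates of harmonic functions at junction points \cite{KS25}. Here Proposition \ref{prop_flux} supplies a ball of large mass.

\begin{proposition}\label{prop_gap}
Assume $\mathrm V(d_h)$ and $\mathrm H(I)$. Let $p,q,s\in I$ with $\beta_q>d_h$. If $\nu^{(p)}$ and $\nu^{(q)}$ are not mutually singular, then
$$\gamma_q\le\gamma_p+p'\left(d_h-\frac{\beta_s}{s}\right).$$
\end{proposition}

\begin{proof}
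There are $f\in\cC^{(p)}$ and $g\in\cC^{(q)}$ such that $\mu=\Gamma^{(p)}(f)$ and $\nu=\Gamma^{(q)}(g)$ are not mutually singular. Let $a$ be as in Lemma \ref{lem_diff} and let $K=K_{5A}$. Since $\mu\ll\nu$ on $\{a>0\}$, we can choose $x$ with $a(x)>0$ at which Lemma \ref{lem_diff}, Proposition \ref{prop_flux} for $f$, and Lemma \ref{lem_harm} for $g$ all hold.

Let $B=B(x,r)$ shrink through $(5A,K)$-doubling balls for $\mu$. These balls are eventually $(A,2K)$-doubling for $\nu$, and
\begin{equation}\label{eq_transfer}
\frac{\mu(E)}{\mu(B)}=\frac{\nu(E)}{\nu(B)}+o(1)\quad\text{uniformly for Borel sets }E\subseteq5B.
\end{equation}

Fix an integer $N\ge1$ and then $\eta\le\delta$ with $(A^N+1)\eta\le1$. Constants below may depend on $N$, but not on $\eta$ or $r$. Let $D$ be any ball of radius $\eta r$ meeting $4B$, so that $A^ND\subseteq5B$. Put $t_j=\nu(A^jD)/\nu(B)$. We claim that
\begin{equation}\label{eq_iter}
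t_j\lesssim\eta^{(\beta_q-d_h)/q}\,t_{j+1}^{1/q}+o(1)\quad\text{for }0\le j<N,
\end{equation}
uniformly in $D$.

Let $\ell=\operatorname{osc}_{A^jD}g$. We may assume $\ell>0$, since otherwise $t_j=0$. By (\ref{eq_Morrey}),
\begin{equation}\label{eq_ell}
\ell^qc_q(B)\lesssim\eta^{\beta_q-d_h}\,t_{j+1}\,\nu(B)\lesssim\nu(B).
\end{equation}
Choose $\tau\in C^1(\mathbb R)$ with $\tau(0)=0$, $|\tau|\le2\ell$, $0\le\tau'\le1$, and $\tau'=1$ on $g(A^jD)$. Let $\chi\in\cC^{(q)}$ be a cutoff of $5B$ with $\cE^{(q)}(\chi)\lesssim c_q(B)$. By (\ref{eq_prod}) and (\ref{eq_ell}), $\cE^{(q)}(\chi\tau(g))\lesssim\nu(B)$. Hence (E4), Lemma \ref{lem_harm} and (E3) give
\begin{align*}
\nu(A^jD)\le\int\chi\,\tau'(g)\dd\nu&=\cE^{(q)}(g;\chi\tau(g))-\int\tau(g)\dd\Gamma^{(q)}(g;\chi)\\
&\lesssim o(\nu(B))+\ell\,\nu(B)^{1/q'}c_q(B)^{1/q}.
\end{align*}
Together with (\ref{eq_ell}), this is (\ref{eq_iter}).

Iterating (\ref{eq_iter}) from $t_N\le2K$ and using (\ref{eq_transfer}), we get
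$$\frac{\mu(D)}{\mu(B)}\lesssim\eta^{(1-q^{-N})\gamma_q}+o(1).$$
Now apply (\ref{eq_flux}) with an $s$-admissible partition of unity. The sum has $O(\eta^{-d_h})$ terms, so (\ref{eq_omega}) and H\"older's inequality give $\sum_k\omega_k\lesssim\eta^{\beta_s/s-d_h}$. Moreover, $(c_p(D_k)/c_p(B))^{1/p}\asymp\eta^{-\gamma_p/p'}$. Letting $r\downarrow0$, we obtain
$$1\lesssim\eta^{\left((1-q^{-N})\gamma_q-\gamma_p\right)/p'+\beta_s/s-d_h}.$$
Since $\eta$ is arbitrarily small, the exponent is non-positive. Let $N\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dich}]
By Proposition \ref{prop_Yang}(2), there are two cases.

Suppose that $\gamma_p$ is strictly increasing, and let $p<q$. Since $\beta_s>d_h$ and $\inf I=1$, we can choose $s\in I$ with $p'(d_h-\beta_s/s)<\gamma_q-\gamma_p$. Proposition \ref{prop_gap} gives $\nu^{(p)}\perp\nu^{(q)}$, so (b) holds.

Suppose that $\gamma_t=1$ on $I$. Then
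\begin{equation}\label{eq_tree}
S^{(t)}_\rho(u,F)\asymp\sum_{B_i\cap F\ne\emptyset}\rho\left(\frac{\omega(u,B_i)}{\rho}\right)^t\quad\text{for }t\in I.
\end{equation}
Given $p<q$ in $I$, choose $s\in I$ with $s<p$. Let $\mathcal A$ be the algebra of Lipschitz functions in $\cC^{(s)}$. For $t\in\{p,q\}$, (\ref{eq_tree}) and Lemma \ref{lem_Besov} give $\mathcal A\subseteq\cC^{(t)}$ and
$$\cE^{(t)}(u)\lesssim\operatorname{Lip}(u)^{t-s}\cE^{(s)}(u)\quad\text{for }u\in\mathcal A.$$
The cutoffs of Lemma \ref{lem_pot} for the exponent $s$ therefore lie in $\mathcal A$ and have $t$-energy $\lesssim r^{1-t}\asymp c_t(B)$. By (\ref{eq_part}), $\mathcal A$ contains $t$-admissible partitions of unity at all small scales. By Lemma \ref{lem_Besov}, the subspace $\mathcal A$ is weakly dense, hence dense, in $\cF^{(t)}$.

Write $p=\vartheta s+(1-\vartheta)q$ with $\vartheta\in(0,1)$. For $u\in\mathcal A$ and closed $F$, (\ref{eq_tree}), H\"older's inequality and Lemma \ref{lem_Besov} give
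$$\Gamma^{(q)}(u)(F)\lesssim\operatorname{Lip}(u)^{q-p}\,\Gamma^{(p)}(u)(F),\qquad\Gamma^{(p)}(u)(F)\lesssim\cE^{(s)}(u)^\vartheta\,\Gamma^{(q)}(u)(F)^{1-\vartheta}.$$
Thus $\Gamma^{(p)}(u)$ and $\Gamma^{(q)}(u)$ have the same null sets. By density, so do $\nu^{(p)}$ and $\nu^{(q)}$, and (a) holds.
\end{proof}

\section{Proof of Theorem \ref{thm_ex}}\label{sec_ex}

We use the following results of Anttila, Eriksson-Bique and Shimizu \cite[Sections 3, 4, 6 and 8]{AEBS25}. Let $G=(V,E)$ be a finite connected graph. Let $T_-,T_+\subseteq V$ be disjoint sets of vertices of degree one, called terminals, at graph distance $L\ge2$ from each other. Label both sets bijectively by the same finite set. Orient the edges, replace each edge by a copy of $G$, identify terminals with equal labels at common endpoints, and iterate.

Let $U_p$ minimize $\sum_{e\in E}|\nabla U(e)|^p$ subject to $U=0$ on $T_-$ and $U=1$ on $T_+$, and let $M_p$ be the minimum. Assume \emph{conductive uniformity}: for every $p$, the currents of $U_p$ through the two terminals with any given label are equal. Then the limit space is compact, quasiconvex and Ahlfors regular, and $\mathrm H((1,+\infty))$ holds, with
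\begin{equation}\label{eq_Laakso}
d_h=\frac{\log\#E}{\log L},\qquad\beta_p=d_h-\frac{\log M_p}{\log L}.
\end{equation}
Moreover, $\nu^{(p)}$ is equivalent to the image of the Bernoulli measure on $E^{\mathbb N}$ with weights $|\nabla U_p(e)|^p/M_p$. Different weights give mutually singular measures \cite[Proposition 8.21]{AEBS25}.

We take for $G$ a Wheatstone bridge whose middle current changes direction between $p=2$ and $p=4$, while the distribution of energy is the same at these two exponents. Fix $n\ge1$ and four vertices $s,a,b,t$. Join each of $12$ terminals in $T_-$ to $s$ by one edge, and each of $12$ terminals in $T_+$ to $t$ by one edge. Join the four vertices by bundles of internally disjoint paths as in the table, which also assigns a number $y(e)$ to each edge.
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
bundle & number $k$ of paths & length & $y$ & $ky^2$ & $ky^3$\\\hline
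$T_-s$ and $tT_+$ & $12$ & $1$ & $2$ & $48$ & $96$\\
$sa$ and $bt$ & $32$ & $8n$ & $1$ & $32$ & $32$\\
$sb$ and $at$ & $1$ & $n$ & $4$ & $16$ & $64$\\
$ab$ & $4$ & $2n$ & $2$ & $16$ & $32$
\end{tabular}
\end{center}
By symmetry, each terminal carries one twelfth of the total current for every $p$, so conductive uniformity holds. We have $\#E=522n+24$ and $L=4n+2$. Hence $d_h<1+\varepsilon$ for large $n$.

Define $u_2$ and $u_4$ to be affine along each path, with the following values.
\begin{center}
\begin{tabular}{c|cccccc}
 & $T_-$ & $s$ & $a$ & $b$ & $t$ & $T_+$\\\hline
$u_2$ & $-4$ & $0$ & $8n$ & $16n$ & $24n$ & $24n+4$\\
$u_4$ & $-2$ & $0$ & $8n$ & $4n$ & $12n$ & $12n+2$
\end{tabular}
\end{center}
Then $|\nabla u_2|=y^2$ and $|\nabla u_4|=y$ on every edge. The current of $u_2$ through a bundle is $ky^2$, and that of $u_4$ is $ky^3$. For $u_2$, Kirchhoff's law reads $48=32+16$ at $s$ and $t$, and $32=16+16$ at $a$ and $b$. For $u_4$, it reads $96=32+64$ at $s$ and $t$, and $64=32+32$ at $a$ and $b$.

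Thus $u_p$ is $p$-harmonic off the terminals for $p=2,4$, and $U_p$ is its normalization. Since
$$|\nabla u_2|^2=y^4=|\nabla u_4|^4,$$
the two Bernoulli measures coincide. This proves (2).

The total currents give $M_2=48/(24n+8)$ and $M_4=96/(12n+4)^3$. By (\ref{eq_Laakso}),
$$\beta_4-\beta_2=\frac{\log(M_2/M_4)}{\log L}=\frac{2\log(6n+2)}{\log(4n+2)}>2,$$
which proves (1).

Finally, $U_p$ depends continuously on $p$, by uniqueness of the minimizer. Since $U_2(a)<U_2(b)$ and $U_4(a)>U_4(b)$, there is $p\in(2,4)$ with $U_p(a)=U_p(b)$. For this $p$ the edges of the bundle $ab$ have weight zero, whereas all weights are positive for the exponent $2$. This proves (3).\qed

\begin{thebibliography}{99}

\bibitem{AEB26} R. Anttila and S. Eriksson-Bique. Cartesian products of Sierpi\'nski carpets do not attain their conformal dimension. arXiv:2604.19600.

\bibitem{AEBS25} R. Anttila, S. Eriksson-Bique, and R. Shimizu. Construction of self-similar energy forms and singularity of Sobolev spaces on Laakso-type fractal spaces. arXiv:2503.13258.

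\bibitem{BC23} F. Baudoin and L. Chen. Sobolev spaces and Poincar\'e inequalities on the Vicsek fractal. \emph{Ann. Fenn. Math.} 48, 2023.

\bibitem{CGQ22} S. Cao, Q. Gu, and H. Qiu. $p$-energies on p.c.f.\ self-similar sets. \emph{Adv. Math.} 405, 2022.

\bibitem{CP13} M. Carrasco Piaggio. On the conformal gauge of a compact metric space. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46, 2013.

\bibitem{Che99} J. Cheeger. Differentiability of Lipschitz functions on metric measure spaces. \emph{Geom. Funct. Anal.} 9, 1999.

\bibitem{Eri26} S. Eriksson-Bique. On the resistance conjecture. arXiv:2602.05477.

\bibitem{FHK94} P. J. Fitzsimmons, B. M. Hambly, and T. Kumagai. Transition density estimates for Brownian motion on affine nested fractals. \emph{Comm. Math. Phys.} 165, 1994.

\bibitem{Hin05} M. Hino. On singularity of energy measures on self-similar sets. \emph{Probab. Theory Related Fields} 132, 2005.

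\bibitem{KM20} N. Kajino and M. Murugan. On singularity of energy measures for symmetric diffusions with full off-diagonal heat kernel estimates. \emph{Ann. Probab.} 48, 2020.

\bibitem{KS24} N. Kajino and R. Shimizu. Contraction properties and differentiability of $p$-energy forms with applications to nonlinear potential theory on self-similar sets. arXiv:2404.13668.

\bibitem{KS25} N. Kajino and R. Shimizu. $p$-Energy forms on fractals: recent progress. arXiv:2501.09002.

\bibitem{Kig23} J. Kigami. \emph{Conductive homogeneity of compact metric spaces and construction of $p$-energy}. Mem. Eur. Math. Soc. 5, 2023.

\bibitem{Kus89} S. Kusuoka. Dirichlet forms on fractals and products of random matrices. \emph{Publ. Res. Inst. Math. Sci.} 25, 1989.

\bibitem{MS25} M. Murugan and R. Shimizu. First-order Sobolev spaces, self-similar energies and energy measures on the Sierpi\'nski carpet. \emph{Comm. Pure Appl. Math.} 78, 2025.

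\bibitem{Sas26} K. Sasaya. Construction of $p$-energy measures associated with strongly local $p$-energy forms. 2026.

\bibitem{Shi24} R. Shimizu. Characterizations of Sobolev functions via Besov-type energy functionals in fractals. Preprint, 2024.

\bibitem{Yan25} M. Yang. On singularity of $p$-energy measures on metric measure spaces. arXiv:2505.12468.

\bibitem{Yan26} M. Yang. On the dichotomy of $p$-walk dimensions on metric measure spaces II. arXiv:2611.02422.

\end{thebibliography}

\end{document}
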